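# Constant spacetime mean curvature surfaces in asymptotically flat null cones: existence and unconditional uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an asymptotically flat null cone with timelike Bondi energy-momentum is foliated near infinity by surfaces of constant spacetime mean curvature (STCMC). Every STCMC cross section outside a fixed compact set is a leaf. The shear and the mass aspect are arbitrary, and no a priori bounds are imposed on the cross section. This removes the a priori class from the uniqueness theorem of Kröncke and Wolff and extends their existence theorem beyond asymptotically Schwarzschildean cones. If the energy-momentum is spacelike, there are no STCMC cross sections near infinity. Reissner–Nordström examples show that the compact set must be excluded, even for surfaces of large area. For cones globally close to the Schwarzschild cone, we classify the STCMC cross sections down to and across the horizon.

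## 1. Introduction

### 1.1 Previous results

A spacelike surface in a four-dimensional spacetime $(\overline M,\overline g)$ is *STCMC* if $\mathcal H^2=\overline g(\vec{\mathcal H},\vec{\mathcal H})$ is constant, where $\vec{\mathcal H}$ is its mean curvature vector. The constant may have either sign. For cross sections of null cones, the following is known.

Chen and Wang [CW] proved that the STCMC cross sections of the Schwarzschild lightcone of positive mass are the spheres of symmetry. Their theorem covers static spherically symmetric spacetimes satisfying a differential inequality. Lambert and Scheuer [LS] constructed a local STCMC foliation near a stable marginally outer trapped surface.

Kröncke and Wolff [KW1] constructed an STCMC foliation near infinity in *asymptotically Schwarzschildean* lightcones of mass $m>0$. The best uniqueness result for this foliation is [KW2, Theorem 4.2]. It applies to graphs $r=\omega(x)$ with small $\mathcal H^2>0$ that satisfy

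$$
\omega\ge c\,(\mathcal H^2)^{\alpha-1/2},\qquad |\nabla\log\omega|\le C(\mathcal H^2)^{-\alpha}\tag{1}
$$

for a sufficiently small $\alpha>0$. It also requires a curvature pinching condition, a bound on the derivative of the torsion, and a bound on a Sobolev constant. It yields uniqueness among foliations that are $C^2$-comparable to boosted spheres [KW2, Theorem 4.6]. The authors expect counterexamples for $\alpha$ close to $1/2$ [KW2, Remark 4.7(iii)].

### 1.2 Setting

Let $\sigma$ be the round metric on the unit sphere $\mathbb S^2\subset\mathbb R^3$. Unless otherwise indicated, derivatives, norms and integrals refer to $\sigma$.

Let $\mathcal N=(r_0,\infty)\times\mathbb S^2$, with $r_0>0$, be a smooth null hypersurface with geodesic null generator $\underline L=\partial_r$. On a level set of $r$, we use the following notation:

- $\gamma_r$ is the induced metric, $\underline\chi=\frac12\partial_r\gamma_r$, and $\underline\theta=\operatorname{tr}_{\gamma_r}\underline\chi$.
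- $L$ is the null normal with $\overline g(\underline L,L)=2$, and $\theta_r$ is its expansion.
- $\zeta_r(X)=\frac12\overline g(\overline\nabla_X\underline L,L)$.

A *cross section* is a smooth graph $\{r=\omega(x)\}$. Every closed connected spacelike surface immersed in $\mathcal N$ is a cross section, because its projection to $\mathbb S^2$ is a covering map.

For an $r$-dependent tensor $Y$ on $\mathbb S^2$, put

$$
[Y]_k=\max_{i+j\le k}\ \sup_{\mathbb S^2}|\nabla^i(r\partial_r)^jY|.
$$

We write $Y=o_k(r^a)$ if $[Y]_k=o(r^a)$ as $r\to\infty$.

**Definition.** The cone $\mathcal N$ is *asymptotically flat* if there are a smooth trace-free symmetric tensor $h$ and a smooth function $\mu$ on $\mathbb S^2$ such that

$$
\gamma_r=r^2\sigma+rh+o_2(r),\qquad
\zeta_r=\frac{\operatorname{div}h}{2r}+o_1(r^{-1}),\qquad
\theta_r=\frac2r-\frac{4\mu}{r^2}+o_1(r^{-2}).\tag{2}
$$

Its *Bondi energy* and *linear momentum* are

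$$
E=\frac1{4\pi}\int\mu,\qquad P=\frac1{4\pi}\int\mu\,x\in\mathbb R^3 .
$$

These are the usual Bondi–Sachs asymptotics. One could start, as in [MS], with an arbitrary symmetric $h$ and a leading term $z/r$ for $\zeta_r$. The transport equation for $\zeta_r$ [MS, Proposition 2] then forces $z=\frac12(\operatorname{div}h-d\operatorname{tr}h)$, provided the one-form $\overline{\mathrm{Ric}}(\underline L,\cdot)$ on $\mathbb S^2$ is $o(r^{-2})$. Replacing $r$ by $r+\frac14\operatorname{tr}h$ gives (2).

We call the functions $\ell=a+b\cdot x$ *affine*. They form a Minkowski space with quadratic form $a^2-|b|^2$. The Bondi energy-momentum is the linear form

$$
\mathbf P(\ell)=\frac1{4\pi}\int\mu\ell=aE+b\cdot P .
$$

A Bondi frame is a unit round metric $\ell^{-2}\sigma$, where $\ell>0$ and $a^2-|b|^2=1$. The energy in this frame is $\mathbf P(\ell)$; compare [MS, Theorem 1]. The linear momentum in this frame is the restriction of $\mathbf P$ to the Minkowski-orthogonal complement of $\ell$.

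### 1.3 Results

**Theorem A.** *Let $\mathcal N$ be asymptotically flat with $|E|>|P|$. Put*

$$
m=\operatorname{sgn}(E)\sqrt{E^2-|P|^2},\qquad \ell_*=\frac{E-P\cdot x}{m}>0 .
$$

*There are $t_0,R>0$ and cross sections $\Sigma_t=\{r=\omega_t\}$, $0<t<t_0$, with the following properties.*

1. *Each $\Sigma_t$ has $\mathcal H^2=4t^2$, and the $\Sigma_t$ smoothly foliate a region containing $\{r>R\}$.*
2. *Every STCMC cross section contained in $\{r>R\}$ is one of the $\Sigma_t$.*
3. *As $t\to0$, we have $t\omega_t\to1/\ell_*$ and $t^2\gamma_{\Sigma_t}\to\ell_*^{-2}\sigma$ in $C^2$, and the Hawking energy of $\Sigma_t$ tends to $m$. In the limiting frame, the Bondi energy is $m$ and the linear momentum vanishes.*

An asymptotically Schwarzschildean lightcone of mass $m$ satisfies (2) with $h=0$ and $\mu\equiv m$ [KW2, Definition 2.7 and Lemma 2.8]. We therefore obtain the following.

**Corollary.** *In an asymptotically Schwarzschildean lightcone of mass $m\neq0$, every STCMC cross section in $\{r>R\}$ is a leaf of one foliation. In particular, fix any $\alpha<1/2$ and $c>0$. For each sufficiently small value $\mathcal H^2>0$, there is exactly one STCMC cross section with that value and with $\omega\ge c(\mathcal H^2)^{\alpha-1/2}$, provided $\alpha>0$.*

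Thus uniqueness holds for the whole range $0<\alpha<1/2$, assuming only the first inequality in (1). The expected counterexamples with $\alpha$ close to $1/2$ do not exist. Part 2 of Theorem A is the null analogue of Qing and Tian's improvement [QT] of the Huisken–Yau uniqueness theorem [HY], and it needs no stability assumption.

The next two theorems show that the hypotheses are necessary in a precise sense.

**Theorem B.** *Let $\mathcal N$ be asymptotically flat. If $|E|<|P|$, then for some $R$ there is no STCMC cross section in $\{r>R\}$. If $|E|=|P|\ne0$, then every sequence of STCMC cross sections with $\min r\to\infty$ has $\max r/\min r\to\infty$.*

When $E=0$ and $P=0$, uniqueness already fails in the Minkowski lightcone.

**Theorem C.** *Consider the standard lightcone of the Reissner–Nordström spacetime with mass $m>0$ and charge $q$, where $m/|q|$ is sufficiently small. For every sufficiently small $\Lambda>0$, it has a cross section $\Sigma$ with*

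$$
\mathcal H^2\equiv\Lambda,\qquad |\Sigma|\ge\frac{8\pi}{\Lambda},\qquad \frac{q^2}{6m}\le\min_\Sigma r\le\frac{q^2}{2m}.
$$

This cone is asymptotically Schwarzschildean, and the spacetime satisfies the dominant energy condition. So the condition $\Sigma\subset\{r>R\}$ cannot be replaced by large area and small $\mathcal H^2$, and the Corollary fails at $\alpha=1/2$.

Finally, the theorem of Chen and Wang for Schwarzschild is stable under perturbation.

**Theorem D.** *Given $m>0$ and $0<r_0<r_1$, there is $\delta>0$ with the following property. Suppose that for all $r>r_0$,*

$$
r^{-1}[\gamma_r-r^2\sigma]_2+r[\zeta_r]_1+r^2\Big[\theta_r-\frac2r+\frac{4m}{r^2}\Big]_1\le\delta .\tag{3}
$$

*Then a region containing $\{r\ge r_1\}$ is smoothly foliated by STCMC cross sections, and every STCMC cross section in $\{r\ge r_1\}$ is a leaf.*

Here $r_1<2m$ is allowed.

**Method.** As in [CW], we work with $u=1/\omega$ and use an identity of Obata type [O]. As in [KW2], the Kazdan–Warner identity [KaW] determines the boost. The new step is to normalize $u$ by its maximum and to absorb all error terms in Obata's identity, using an inequality of Lions–Villani type [LV]. This gives compactness in $W^{2,2}$ with no control of $\max\omega/\min\omega$. A second weighted estimate lets us pass to the limit in the Kazdan–Warner identity even if the limit has a zero. Existence follows from a Lyapunov–Schmidt argument in the spirit of Ye [Y].

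## 2. The equation

For $v>0$ define

$$
\mathcal K(v)=v\Delta v-|\nabla v|^2+v^2=v^2(\Delta\log v+1),\qquad
N(v)=|\nabla^2v|+\frac{|\nabla v|^2}{v}+v .
$$

The function $\mathcal K(v)$ is the Gauss curvature of $v^{-2}\sigma$. Note that $\mathcal K(a+b\cdot x)=a^2-|b|^2$ and $|\nabla v|\le N(v)$.

**Lemma 1.** *Assume (2). The cross section $\{r=1/u\}$ satisfies $\frac14\mathcal H^2=\mathcal K(u)-u^2Q(u)$, where*

$$
Q(u)=\langle h,\nabla^2u\rangle+2\mu u
+\Big\{\langle A_1,\nabla^2u\rangle+\frac{A_2(\nabla u,\nabla u)}u+A_3(\nabla u)+A_4u\Big\}.\tag{4}
$$

*The $A_j(r,x)$ are smooth tensors that depend only on $\mathcal N$. They are evaluated at $r=1/u(x)$ and satisfy $A_j=o_1(1)$.*

*Under (3) with $\delta$ small, the same formula holds with $h=0$, $\mu=m$ and $[A_j]_1\le C(m,r_0)\delta$ for all $r>r_0$.*

*Proof.* We have $\mathcal H^2=\underline\theta\,\theta_\Sigma$. The standard formula for the expansion of a graph is

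$$
\theta_\Sigma=\theta_r-2\Delta_{\gamma_r}\omega-\underline\theta\,|D\omega|_{\gamma_r}^2+4\underline\chi(D\omega,D\omega)-4\zeta_r(D\omega).
$$

This is [MS, Corollary 2], where the generator is $-\underline L$. The gradient $D$ and the Laplacian are those of $\gamma_r$ at fixed $r$, and one then sets $r=\omega(x)$.

Put $g=r^{-2}\gamma_r$, $k=-r^2\partial_rg$ and $\kappa=\operatorname{tr}_gk$. At $r=\omega=1/u$,

$$
\underline\chi=\frac gu-\frac k2,\qquad
\underline\theta=2u-\frac{u^2\kappa}2,\qquad
D\omega=-\nabla^gu,\qquad
\Delta_{\gamma_r}\omega=-\Delta_gu+\frac{2|du|_g^2}u .
$$

Substitution gives the exact formula

$$
\frac{\mathcal H^2}4=\Big(1-\frac{u\kappa}4\Big)\Big[u\Delta_gu-|du|_g^2+\frac{u\theta_r}2+\frac{u\kappa}4|du|_g^2-u\,k(\nabla^gu,\nabla^gu)+2u\,\zeta_r(\nabla^gu)\Big].\tag{5}
$$

By (2), we have $r(g-\sigma)=h+o_2(1)$, $k=h+o_1(1)$ and $\kappa=o_1(1)$. Write $\equiv$ for equality up to $u^2$ times an expression of the type in braces in (4). Since $\operatorname{tr}h=0$,

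$$
\begin{aligned}
u\Delta_gu&\equiv u\Delta u-u^2\langle h,\nabla^2u\rangle-u^2(\operatorname{div}h)(\nabla u),\\
-|du|_g^2&\equiv-|\nabla u|^2+u\,h(\nabla u,\nabla u),\\
\tfrac12u\theta_r&\equiv u^2-2\mu u^3,\\
-u\,k(\nabla^gu,\nabla^gu)&\equiv-u\,h(\nabla u,\nabla u),\\
2u\,\zeta_r(\nabla^gu)&\equiv u^2(\operatorname{div}h)(\nabla u).
\end{aligned}
$$

All terms of (5) that contain $\kappa$ are $\equiv0$. Adding these relations proves (4). Under (3), the same computation applies with each $o_k(1)$ replaced by a bound $[\,\cdot\,]_k\le C\delta$. ∎

For $t>0$ put $Q_t(v)=t^{-1}Q(tv)$. This is the expression (4) in $v$, with the $A_j$ evaluated at $r=1/(tv)$. Put also

$$
Q_0(v)=\langle h,\nabla^2v\rangle+2\mu v,\qquad
\Phi_\lambda(v)=\frac{\mathcal K(v)-\lambda}{v^2}=\Delta\log v+1-\frac\lambda{v^2}.
$$

The graph $r=1/(tv)$ has $\mathcal H^2=4t^2\lambda$ if and only if

$$
\Phi_\lambda(v)=t\,Q_t(v).\tag{6}
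$$

## 3. Compactness without a priori bounds

Write

$$
S=\nabla^2v-\tfrac12(\Delta v)\sigma,\qquad
Z_i(v)=x_i+\frac{\langle\nabla x_i,\nabla v\rangle}{v}\quad(i=1,2,3).
$$

For affine $\ell=a+b\cdot x$, the trace-free Hessian vanishes, and

$$
x_i\ell+\langle\nabla x_i,\nabla\ell\rangle=ax_i+b_i.\tag{7}
$$

**Lemma 2.** *Let $v>0$ be smooth, let $\lambda\in\mathbb R$, and let $v_{\rm aff}$ be the $L^2$-projection of $v$ onto the affine functions. Then, with a universal constant $C$,*

$$
2\int\frac{|S|^2}v=\int\Phi_\lambda(v)\Big(\Delta v-\frac{2|\nabla v|^2}v\Big),\tag{8}
$$

$$
\int\Phi_\lambda(v)\,Z_i(v)=0,\tag{9}
$$

$$
\|N(v)\|_{L^2}\le C\|v\|_{W^{2,2}},\qquad
\|v-v_{\rm aff}\|_{W^{2,2}}\le C\|S\|_{L^2}.\tag{10}
$$

*Proof.* On the unit sphere, $\operatorname{div}S=\frac12d(\Delta v+2v)$. Hence

$$
d\mathcal K(v)=v\,d(\Delta v+2v)-2S(\nabla v,\cdot)=2v^2\operatorname{div}(S/v).
$$

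For any vector field $X$, two integrations by parts give

$$
\int\Phi_\lambda(v)\Big(\operatorname{div}X-\frac{2X(v)}v\Big)
=\int(\mathcal K(v)-\lambda)\operatorname{div}(v^{-2}X)
=2\int\frac{\langle S,\nabla X\rangle}v .
$$

The choice $X=\nabla v$ gives Obata's identity (8). The choice $X=\nabla x_i$, for which $\nabla X=-x_i\sigma$, gives the Kazdan–Warner identity (9).

Next, integrate $\operatorname{div}(v^{-1}|\nabla v|^2\nabla v)$ to obtain

$$
\int\frac{|\nabla v|^4}{v^2}
=\int\frac{|\nabla v|^2\Delta v+2\nabla^2v(\nabla v,\nabla v)}v
\le4\int\frac{|\nabla v|^2}v\,|\nabla^2v| .
$$

By Cauchy–Schwarz, $\||\nabla v|^2/v\|_{L^2}\le4\|\nabla^2v\|_{L^2}$. This proves the first inequality in (10).

Finally, Bochner's formula gives

$$
\int|S|^2=\int\Big(\tfrac12(\Delta v)^2-|\nabla v|^2\Big)=\tfrac12\sum_l\nu_l(\nu_l-2)\|v_l\|_{L^2}^2 ,
$$

where $v_l$ is the spherical harmonic component of degree $l$ and $\nu_l=l(l+1)$. This proves the second inequality. ∎

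**Proposition 3.** *Let $\mathcal N$ be asymptotically flat. Let $\Sigma_n=\{r=1/u_n\}$ be STCMC cross sections with $\varepsilon_n:=\max u_n\to0$. Put*

$$
v_n=u_n/\varepsilon_n,\qquad \lambda_n=\mathcal H^2(\Sigma_n)/(4\varepsilon_n^2).
$$

*Then a subsequence of $v_n$ converges in $W^{2,2}$ to an affine function $\ell=a+b\cdot x$, and*

$$
a>0,\qquad |b|\le a,\qquad \lambda_n\to a^2-|b|^2,\qquad aP+Eb=0 .
$$

*Proof.* We drop the index $n$. All constants are independent of $n$. We have $0<v\le1$ and $\Phi_\lambda(v)=\varepsilon Q_\varepsilon(v)$. Since $r\ge1/\varepsilon$ on $\Sigma$, Lemma 1 gives the uniform pointwise bounds

$$
|Q_\varepsilon(v)|\le CN(v),\qquad
|Q_\varepsilon(v)-\langle h,S\rangle-2\mu v|\le o(1)\,N(v).\tag{11}
$$

*Step 1: convergence.* Let $I=\int|S|^2/v$. Since $v\le1$, we have $\|S\|_{L^2}^2\le I$ and $\|v_{\rm aff}\|_{W^{2,2}}\le C$. By (10), $\|v\|_{W^{2,2}}^2\le C(1+I)$. Now (8), (10) and (11) give

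$$
I\le C\varepsilon\int N(v)^2\le C\varepsilon(1+I).
$$

For small $\varepsilon$ it follows that

$$
I\le C\varepsilon,\qquad \|N(v)\|_{L^2}\le C,\qquad \|v-v_{\rm aff}\|_{W^{2,2}}\le C\sqrt\varepsilon .\tag{12}
$$

A subsequence therefore converges in $W^{2,2}$, and hence uniformly, to an affine function $\ell\ge0$ with $\max\ell=1$. In particular $a>0$ and $|b|\le a$. Passing to the limit in $\lambda=\mathcal K(v)-\varepsilon v^2Q_\varepsilon(v)$ shows that $\lambda\to a^2-|b|^2$.

Integrating the equation gives

$$
\lambda\int v^{-2}=4\pi-\varepsilon\int Q_\varepsilon(v)=4\pi+O(\varepsilon).
$$

Thus $\lambda>0$ for large $n$.

*Step 2: a weighted estimate.* The limit $\ell$ may have a zero, so $Z_i(v)$ need not be bounded. We claim that nevertheless

$$
\int\frac{|S|\,|\nabla v|}v\le C\sqrt\varepsilon,\qquad
\int N(v)\frac{|\nabla v|}v\le C.\tag{13}
$$

The first integral is at most $I^{1/2}\big(\int|\nabla v|^2/v\big)^{1/2}$, so the first bound follows from (12).

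For the second bound, consider the $C^1$ vector field $v^{-1}|\nabla v|\nabla v$. Its divergence is

$$
-\frac{|\nabla v|^3}{v^2}+\frac{|\nabla v|}v\Big(\frac32\Delta v+S(e,e)\Big),\qquad e=\frac{\nabla v}{|\nabla v|},
$$

interpreted as zero where $\nabla v=0$. The equation can be written as

$$
\frac{\Delta v}v=\frac{|\nabla v|^2+\lambda}{v^2}-1+\varepsilon Q_\varepsilon(v).\tag{14}
$$

Insert (14) into the divergence and integrate. This gives

$$
\int\frac{|\nabla v|^3+3\lambda|\nabla v|}{2v^2}
=\frac32\int|\nabla v|\big(1-\varepsilon Q_\varepsilon(v)\big)-\int\frac{|\nabla v|}vS(e,e)\le C .
$$

Since $\lambda>0$, both $\int|\nabla v|^3/v^2$ and $\lambda\int|\nabla v|/v^2$ are bounded. By (14), $\int|\Delta v||\nabla v|/v$ is then bounded as well. Together with $|\nabla^2v|\le|S|+|\Delta v|$, this proves (13).

*Step 3: the boost.* By (9) and the equation, $\int Q_\varepsilon(v)Z_i(v)=0$. Since $|Z_i(v)|\le1+|\nabla v|/v$, the estimates (11)–(13) imply

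$$
2\int\mu\,\big(x_iv+\langle\nabla x_i,\nabla v\rangle\big)=o(1).
$$

By (7), the left side converges to $8\pi(aP_i+Eb_i)$. ∎

**Proof of Theorem B.** Suppose there are STCMC cross sections with $\min r\to\infty$. Proposition 3 gives $|P|=|E||b|/a\le|E|$, which proves the first assertion.

If $|E|=|P|\ne0$, every subsequential limit has $|b|=a$, so it has a zero. Therefore $\min r/\max r=\min v_n\to0$. ∎

## 4. Proof of Theorem A

We solve (6) with $\lambda=1$ and $v$ near $\ell_*$. Let $U$ be a small closed ball about $\ell_*$ in $W^{2,2}$. Recall that $W^{2,2}(\mathbb S^2)$ embeds in $C^{0,\beta}$ and in $W^{1,p}$ for all $\beta<1$ and $p<\infty$. Hence the functions in $U$ lie between two positive constants, and the map $(t,v)\mapsto Q_t(v)\in L^2$ is smooth for small $t>0$.

The operators $t\partial_t$ and $v\partial_v$ both act on $A_j(1/(tv),x)$ as $-r\partial_r$. Since $A_j=o_1(1)$, we have

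$$
Q_t\to Q_0,\qquad D_vQ_t\to D_vQ_0,\qquad t\,\partial_tQ_t\to0\qquad(t\to0),\tag{15}
$$

in norm and uniformly on $U$. Identity (9) holds on $U$ by density.

### Step 1: the linearization

The metric $\sigma_*=\ell_*^{-2}\sigma$ has curvature $\mathcal K(\ell_*)=1$. We have

$$
D\Phi_1(\ell_*)w=J(w/\ell_*),\qquad J=\Delta+2\ell_*^{-2}=\ell_*^{-2}(\Delta_{\sigma_*}+2).
$$

The operator $J$ is self-adjoint on $L^2(\sigma)$. Its kernel $V$ is three-dimensional, and its range is $V^\perp$.

The map $\Phi_1$ vanishes on the hyperboloid of positive affine functions with $a^2-|b|^2=1$. The tangent space of this hyperboloid at $\ell_*$ is

$$
T=\{a+b\cdot x:\ aE+b\cdot P=0\}.
$$

By dimension, $\ker D\Phi_1(\ell_*)=T$ and $V=\ell_*^{-1}T$. By (7), the functions $Z_i(\ell_*)=(Ex_i-P_i)/(m\ell_*)$ form a basis of $V$.

Let $\Pi$ be the $L^2$-orthogonal projection onto $V^\perp$. For small $t\ge0$ and $v\in U$, define

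$$
G(t,v)=\Big(\Pi\big[\Phi_1(v)-tQ_t(v)\big],\ \Big(\int Q_t(v)Z_i(v)\Big)_{i=1,2,3}\Big)\in V^\perp\times\mathbb R^3 .\tag{16}
$$

For $t>0$, the equation $G(t,v)=0$ is equivalent to (6) with $\lambda=1$. To see this, put $F=\Phi_1(v)-tQ_t(v)$. By (9), $G=0$ says exactly that $F\in V$ and $F\perp Z_i(v)$ for all $i$. If $U$ is small, the matrix $\int Z_i(v)Z_j(\ell_*)$ is invertible, so these conditions force $F=0$.

On positive affine functions, the second component of $G(0,\cdot)$ is, by (7), the linear map

$$
a+b\cdot x\mapsto8\pi(aP+Eb).
$$

Its kernel is $\mathbb R\ell_*$. In particular $G(0,\ell_*)=0$. Since $\ell_*\notin T$, this map sends $T$ isomorphically onto $\mathbb R^3$. The first component of $\mathcal L:=D_vG(0,\ell_*)$ is onto $V^\perp$ with kernel $T$. Therefore $\mathcal L:W^{2,2}\to V^\perp\times\mathbb R^3$ is an isomorphism.

### Step 2: the foliation

Shrink $U$ if necessary. By (15), for small $t$ the map $v\mapsto v-\mathcal L^{-1}G(t,v)$ sends $U$ into itself and has derivative of norm at most $\frac12$. Hence $G(t,\cdot)$ has exactly one zero $v_t$ in $U$. Moreover $v_t\to\ell_*$ in $W^{2,2}$, and $D_vG(t,v_t)^{-1}$ is uniformly bounded.

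By the implicit function theorem, $v_t$ depends smoothly on $t>0$. By (15),

$$
t\,\partial_tv_t=-D_vG(t,v_t)^{-1}\,(t\,\partial_tG)(t,v_t)\longrightarrow0\quad\text{in }W^{2,2}.\tag{17}
$$

For regularity, multiply (6) by $v$:

$$
\langle\sigma-tv(h+A_1),\nabla^2v\rangle
=\frac{1+|\nabla v|^2}v-v+t\big(A_2(\nabla v,\nabla v)+vA_3(\nabla v)+(2\mu+A_4)v^2\big).
$$

For small $t$ this equation is uniformly elliptic. Its coefficients have uniformly bounded first derivatives in $(v,x)$. Along $v_t$, the leading coefficients are therefore bounded in $C^{0,\beta}$, and the right side is bounded in every $L^p$ with $p<\infty$.

The $L^p$ and Schauder theories [GT, Chapters 9 and 6] bound $v_t$ first in $W^{2,p}$ and then in $C^{2,\beta}$, uniformly in $t$. They also show that each $v_t$ is smooth. Hence $v_t\to\ell_*$ in $C^2$.

By elliptic regularity, $D_vG(t,v_t)$ is also an isomorphism $W^{j+2,2}\to(V^\perp\cap W^{j,2})\times\mathbb R^3$ for every $j$. The implicit function theorem in these spaces shows that $v_t(x)$ is smooth in $(t,x)$ for $t>0$.

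Set $\omega_t=1/(tv_t)$. By (17), $\partial_t(tv_t)\to\ell_*>0$ uniformly. So $\partial_t\omega_t<0$ for small $t$, and $\omega_t\to\infty$ uniformly as $t\to0$. This proves part 1.

### Step 3: uniqueness

Suppose that part 2 fails for every $R$. Then there are STCMC cross sections $\{r=1/u_n\}$, none of which is a leaf, with $\varepsilon_n=\max u_n\to0$.

Apply Proposition 3. Since $aP+Eb=0$, the limit is $\ell=c\ell_*$ with $c=am/E>0$. Also $\lambda_n\to c^2$. Put $t_n=\varepsilon_n\sqrt{\lambda_n}$. Then

$$
t_n\to0,\qquad \mathcal H^2=4t_n^2,\qquad u_n/t_n\to\ell_*\ \text{ in }W^{2,2}.
$$

For large $n$, the function $u_n/t_n$ is a zero of $G(t_n,\cdot)$ in $U$. Hence $u_n=t_nv_{t_n}$, a contradiction.

### Step 4: asymptotics

The rescaled induced metric is $t^2\gamma_{\Sigma_t}=v_t^{-2}g$, where $g=r^{-2}\gamma_r$ is evaluated at $r=1/(tv_t)$. Since $g-\sigma=o_2(1)$ and $v_t\to\ell_*$ in $C^2$, it converges to $\sigma_*$ in $C^2$.

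Because $\operatorname{tr}h=0$, we have $t^2|\Sigma_t|=\int v_t^{-2}+o(t)$. Integrating (6) gives

$$
4\pi-\int v_t^{-2}=t\int Q_t(v_t)=2t\int\mu\ell_*+o(t)=8\pi mt+o(t).
$$

The Hawking energy therefore satisfies

$$
\sqrt{\frac{|\Sigma_t|}{16\pi}}\Big(1-\frac{4t^2|\Sigma_t|}{16\pi}\Big)
=\frac{1+o(1)}{2t}\big(2mt+o(t)\big)\longrightarrow m .
$$

Finally, $\mathbf P(\ell_*)=m$, and $\mathbf P$ vanishes on $T$, the Minkowski-orthogonal complement of $\ell_*$. This proves part 3. ∎

## 5. Proof of Theorem C

The Reissner–Nordström metric is

$$
-\psi\,d\xi^2+2\,d\xi\,dr+r^2\sigma,\qquad \psi=1-\frac{2m}r+\frac{q^2}{r^2}.
$$

On the cone $\{\xi=0\}$ we have $\gamma_r=r^2\sigma$, $\zeta_r=0$ and $\theta_r=2\psi/r$. By (5),

$$
\tfrac14\mathcal H^2=\mathcal K(u)-2mu^3+q^2u^4 .
$$

Put $u=(2m/q^2)v$, $\mathcal H^2=4(2m/q^2)^2\lambda$ and $\eta=4m^2/q^2$. The STCMC equation becomes

$$
\Delta\log v+1=\lambda v^{-2}+\eta f(v),\qquad f(v)=v-v^2.\tag{18}
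$$

We show that for all small $\eta,\lambda>0$ it has a smooth positive solution with $1\le\max v\le3$. This gives the bounds on $\min r$. Since $f\le\frac14$, integrating (18) also gives

$$
\mathcal H^2|\Sigma|=4\lambda\int v^{-2}=16\pi-4\eta\int f(v)\ge8\pi .
$$

**Reduction to an ODE.** Modify $f$ outside $[0,3]$ so that it is smooth and compactly supported. Set $x_3=\tanh\tau$ and $v=e^{w(\tau)}\operatorname{sech}\tau$. Away from the poles, (18) is

$$
w''=\lambda e^{-2w}+\eta f(v)\operatorname{sech}^2\tau .\tag{19}
$$

For $(c,\lambda,\eta)\in[1,2]\times[0,1]^2$, we construct a solution with $v\to c$ as $\tau\to-\infty$. For $y=w+\tau$, consider

$$
y(\tau)=\log\frac c2+\int_{-\infty}^\tau(\tau-s)\Big[\lambda e^{2s-2y(s)}+\eta f\Big(\frac{2e^{y(s)}}{1+e^{2s}}\Big)\operatorname{sech}^2s\Big]ds .
$$

For bounded $y$, the bracket and its $y$-derivative are $O(e^{2s})$. The contraction principle gives a solution on a fixed half-line $(-\infty,\tau_0]$, depending continuously on the parameters.

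The function $\mathcal E=(w')^2+\lambda e^{-2w}$ satisfies

$$
\mathcal E(-\infty)=1,\qquad \mathcal E'=2\eta\,w'f(v)\operatorname{sech}^2\tau .\tag{20}
$$

Hence $|\mathcal E'|\le C(1+\mathcal E)\operatorname{sech}^2\tau$. So $w'$ is bounded uniformly in the parameters, and $w$ exists on all of $\mathbb R$.

**Choice of $c$.** By dominated convergence, the function

$$
M(c,\lambda,\eta)=\int_{\mathbb R}w'f(v)\operatorname{sech}^2\tau\,d\tau
$$

is continuous. For $\lambda=\eta=0$ we have $w'=-1$ and $v=c(1-x_3)/2$. Therefore

$$
M(c,0,0)=-\frac2c\int_0^cf(s)\,ds=\frac23c^2-c .
$$

This is negative at $c=1$ and positive at $c=2$. For all small $\lambda,\eta>0$, we can thus choose $c\in(1,2)$ with $M(c,\lambda,\eta)=0$. By (20), $\mathcal E(+\infty)=1$, and

$$
|\mathcal E-1|\le C\eta\,e^{-2|\tau|}.\tag{21}
$$

**The bound on $v$.** By (21), $w(\tau)\le w(0)+|\tau|+C\eta$, so $v\le2e^{w(0)+C\eta}$. As $(\lambda,\eta)\to0$, we have $2e^{w(0)}-c\to0$ uniformly in $c\in[1,2]$. Hence $1\le\sup v\le3$ for small $\lambda$ and $\eta$. In particular, the modification of $f$ plays no role.

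**Regularity at the poles.** Since $w'$ is bounded and $\lambda>0$, equation (19) shows that $e^{-2w}$ is integrable. As $w$ is Lipschitz, $w\to+\infty$ when $\tau\to+\infty$. By (21), $w'\to1$.

It follows that $e^{-2w}=O(e^{-\tau})$, and (21) then gives $w'=1+O(e^{-\tau})$. So $w-\tau$ converges as $\tau\to+\infty$.

Thus $\log v$ is bounded near both poles, and by (18) so is its Laplacian. The two singularities are removable, and elliptic regularity shows that $v$ is smooth and positive on $\mathbb S^2$. ∎

**Remark.** This is consistent with [CW]. For Reissner–Nordström, the differential inequality assumed there holds exactly where $r\ge2q^2/(3m)$, and our surfaces leave that region.

## 6. Proof of Theorem D

In this section, constants depend only on $m$, $r_0$ and $r_1$. Fix $t_1\in(1/r_1,1/r_0)$. We write $u=tv$, where $v$ has mean value $1$, and regard $\lambda$ in (6) as an unknown.

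**Existence and local uniqueness.** For $0<t\le t_1$ and $v$ near $1$ in $W^{2,2}$, define $G(t,v,\lambda)$ by (16), with $\Phi_\lambda$ in place of $\Phi_1$ and with $V=\operatorname{span}\{x_1,x_2,x_3\}$. As before, $G=0$ is equivalent to (6).

Let $G^0$ be the same map with $Q_t(v)$ replaced by $2mv$. It is smooth for $t\in[0,t_1]$ and vanishes at $(v,\lambda)=(1,1-2mt)$. Its derivative in $(v,\lambda)$ at that point is

$$
(w,\dot\lambda)\mapsto\Big(\Pi\big[\Delta w+(2-6mt)w-\dot\lambda\big],\ 6m\int w\,x\Big),\qquad \int w=0 .
$$

The constant part of the first component determines $\dot\lambda$. The second component determines the degree-one part of $w$. On degrees $l\ge2$, the first component is multiplication by $2-6mt-l(l+1)\le-4$. So the derivative is invertible, uniformly for $t\in[0,t_1]$.

By Lemma 1, the difference $G-G^0$, its derivative in $(v,\lambda)$, and $t\partial_t(G-G^0)$ are all $O(\delta)$. The contraction argument of Section 4 therefore gives $\rho>0$, independent of $t$ and of small $\delta$, such that $G(t,\cdot,\cdot)$ has exactly one zero $(v_t,\lambda_t)$ within distance $\rho$ of $(1,1-2mt)$. This zero satisfies

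$$
(v_t,\lambda_t)=(1,1-2mt)+O(\delta),\qquad
t\,\partial_t(v_t,\lambda_t)=(0,-2mt)+O(\delta)
$$

in $W^{2,2}\times\mathbb R$. The second estimate follows by differentiating $G=0$ in $t$ and comparing with $G^0$.

Smoothness follows as in Section 4. For small $\delta$ we have $\partial_t(tv_t)>0$ and $t_1v_{t_1}>1/r_1$. Hence the graphs $r=1/(tv_t)$ foliate a region containing $\{r\ge r_1\}$.

**Global uniqueness.** Let $\{r=1/u\}$ be any STCMC cross section with $u\le1/r_1$. Let $t\le1/r_1$ be the mean value of $u$, and put $v=u/t$. Then $v$ solves (6) for some $\lambda$, and $|Q_t(v)-2mv|\le C\delta N(v)$.

Insert this in (8), divide by $t$, and use $\int(v\Delta v-2|\nabla v|^2)=-3\int|\nabla v|^2$. With (10), we obtain

$$
2\int\frac{|S|^2}{tv}+6m\int|\nabla v|^2\le C\delta\,\|v\|_{W^{2,2}}^2 .
$$

Since $1/(tv)\ge r_1$, the left side is at least $C^{-1}\|v-1\|_{W^{2,2}}^2$, by (10) and the Poincaré inequality. For small $\delta$ it follows that $\|v-1\|_{W^{2,2}}\le C\sqrt\delta$. Integrating (6) then gives $\lambda=1-2mt+O(\sqrt\delta)$.

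For small $\delta$, local uniqueness now yields $v=v_t$. ∎
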